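\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}[1]{\mathbf 1\{#1\}}

\title[Biased walk on a percolation cluster at high density]{A short proof of the high-density expansion for the speed of biased random walk on a percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fribergh computed the velocity of biased random walk on the infinite percolation cluster of $\Z^d$ to first order in the density $\eps$ of closed edges. We give a short, elementary proof of his theorem for every $d\ge2$ and every nonzero bias. The proof improves the error from $o(\eps)$ to $O(\eps^2)$. We also show that the first-order term slows the walk down for every bias, as Fribergh expected.
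\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $\ell\in\R^d\setminus\{0\}$. Let $\nu$ be the set of the $2d$ unit vectors of $\Z^d$, and put
\[
p(e)=\frac{\exp(\ell\cdot e)}{Z},\qquad Z=\sum_{e\in\nu}\exp(\ell\cdot e),\qquad w=\sum_{e\in\nu}p(e)\,e .
\]
Thus $w\cdot e=p(e)-p(-e)$. Under $\bP$, the edges of $\Z^d$ are independently closed with probability $\eps$ and open otherwise. Given the configuration $\omega$, the biased walk $X$ starts at $0$ and jumps from $x$ along an open edge $\{x,x+e\}$ chosen with probability proportional to $p(e)$. Equivalently, an open edge $\{x,y\}$ has conductance proportional to $\exp(\ell\cdot(x+y))$.

Sznitman \cite{Sz} proved that, in the whole supercritical phase, there is a deterministic vector $v_\ell(1-\eps)$ such that
\begin{equation}\label{lln}
X_n/n\longrightarrow v_\ell(1-\eps)\qquad\text{almost surely on }\{0\leftrightarrow\infty\}.
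\end{equation}
Here $\{x\leftrightarrow\infty\}$ is the event that the open cluster of $x$ is infinite. Clearly $v_\ell(1)=w$.

Let $G(x,y)$ be the expected number of visits to $y$, starting from $x$, when all edges are open. Let $G^e(x,y)$ be the same quantity when only the edge $\{0,e\}$ is closed, and let $d_e$ be the mean step from $0$ in that configuration. Put
\[
J_e=G(0,0)-G(e,0),\qquad D_e=1-p(e)J_e-p(-e)J_{-e}.
\]
We check in Section \ref{s:proof} that $J_e$ and $D_e$ are positive.

\begin{theorem}\label{main}
For every $d\ge2$ and $\ell\ne0$,
\[
v_\ell(1-\eps)=w-\eps\Lambda+O(\eps^2)\qquad\text{as }\eps\downarrow0,
\]
where
\begin{equation}\label{Lambda}
\Lambda=\sum_{e\in\nu}(w\cdot e)\bigl(G^e(0,0)-G^e(e,0)\bigr)(w-d_e)
=\sum_{e\in\nu}(w\cdot e)\frac{p(e)J_e}{D_e}\,(e-w).
\end{equation}
\end{theorem}

\begin{proposition}\label{slow}
For every $d\ge2$ and $\ell\ne0$ we have $w\cdot\Lambda>0$. Hence $|v_\ell(1-\eps)|<|v_\ell(1)|$ for all small $\eps>0$, where $|\cdot|$ is the Euclidean norm.
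\end{proposition}

\subsection*{Previous work}
The velocity is nonzero for weak bias and zero for strong bias \cite{BGP,Sz}, and the transition is sharp \cite{FH}. Theorem \ref{main} with error $o(\eps)$, including both expressions for $\Lambda$, is the main result of Fribergh's 66-page paper \cite{F}. I know of no other proof. Fribergh proved Proposition \ref{slow} under the assumption that $w\cdot e\ge|w|^2$ whenever $w\cdot e>0$, and remarked that it should hold for every bias. His method adapts Sabot's use of Kalikow's auxiliary walk for small uniformly elliptic perturbations \cite{Sa}. In the physics literature, Leitmann and Franosch \cite{LF} computed the analogous first-order term for site obstacles.

\subsection*{What is new}
The main contribution is the proof. The error $O(\eps^2)$ and the general case of Proposition \ref{slow} also appear to be new.

We make the walk lazy and study a stationary law $Q$ of the environment seen from the walker. This viewpoint is classical; see \cite{R} for its use in low-disorder expansions. The velocity is determined by the $Q$-probabilities that the edges at the origin are closed, and we compute these in three steps.
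\begin{enumerate}
\item Under $Q$, a given edge is closed with probability $O(\eps)$, and two given edges with probability $O(\eps^2)$ (Section \ref{s:rare}). As in \cite{F}, we factor a Green function into a hitting probability and a resistance. But we sum over all sites instead of estimating a ratio at each site. The hitting probabilities are then controlled by the fact that a walk visits at most $N$ sites before time $N$.
\item By reversibility, an edge far ahead of the walker is almost independent of it (Section \ref{s:fresh}).
\item Up to $O(\eps^2)$, stationarity gives a linear equation for the one-edge probabilities, and $G$ solves it (Section \ref{s:proof}).
\end{enumerate}
The first step replaces the flow surgery, chemical-distance estimates and decorrelation lemma of \cite[Sections 4--6]{F}. The other two replace the second Kalikow environment and its analysis in \cite[Sections 7--8]{F}.

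\subsection*{What is used}
No lemma of \cite{F} is used. Apart from \eqref{lln}, which defines the velocity, we need three textbook facts.
\begin{itemize}
\item[(A)] Consider the random walk on a network with conductances $c$, loops allowed, and total conductance $1$ at the vertex $0$. The expected number of visits to $0$, starting from $0$, is the effective resistance from $0$ to infinity. It is therefore at most $\sum_{a\in\gamma}1/c(a)$ for every infinite self-avoiding path $\gamma$ from $0$ \cite[Chapter 2]{LP}.
\item[(B)] Peierls' argument in a coordinate plane gives $\bP(0\not\leftrightarrow\infty)\le\sum_{n\ge4}n(3\eps)^n$, which is $O(\eps^4)$ for $\eps\le1/6$ \cite[Section 1.4]{Gr}.
\item[(C)] Modulo $2$, every loop in $\Z^d$ is a sum of unit squares. (A loop can be contracted by erasing backtracks and swapping consecutive perpendicular steps, and each swap adds a square.)
\end{itemize}

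Throughout, $K=6(d-1)\exp(2|\ell|)$, $0<\eps\le1/(2K)$ and $v=v_\ell(1-\eps)$. The constants $C$, and those implied by $O(\cdot)$, depend only on $d$ and $\ell$.

\section{The environment seen from a lazy walker}

At each step, the \emph{lazy walk} $Y$ proposes the increment $e$ with probability $p(e)$. It moves if the corresponding edge is open, and stays put otherwise. On $\{0\leftrightarrow\infty\}$, deleting its pauses gives $X$. Write $P_x^\omega$ for the law of $Y$ started at $x$. Write $\mathbb E$ for expectation under $P_0^\omega$ averaged over $\bP$, with no conditioning on $\{0\leftrightarrow\infty\}$. Put
\[
h(x)=\exp(-\ell\cdot x),\qquad m(x)=h(x)^{-2},\qquad c(\{x,y\})=Z^{-1}\exp(\ell\cdot(x+y)).
\]
Since $m(x)p(e)=c(\{x,x+e\})$, the lazy walk is reversible with respect to $m$ for every $\omega$. It is the network walk with conductances $c$ on the open edges, and with loops that bring the total conductance at $x$ up to $m(x)$. Let
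\[
g_N(x,y)=\sum_{n<N}P_x^\omega(Y_n=y),\qquad g=g_\infty,\qquad T_S=\inf\{n\ge0:Y_n\in S\}.
\]
Before reaching $S$ the walk cannot propose an edge inside $S$. Hence:
\begin{equation}\label{local}
\text{the law of $Y$ stopped at $T_S$ does not depend on the edges with both ends in $S$.}
\end{equation}

Let $\eta_a$ be the indicator that the edge $a$ is closed. For a finite set $A$ of edges let $\eta_A=\prod_{a\in A}\eta_a$, with $\eta_\emptyset=1$. For $e\in\nu$ we abbreviate $\eta_{\{0,e\}}$ to $\eta_e$. Let $\theta_x$ be the shift of configurations, so that $\eta_a\circ\theta_x=\eta_{a+x}$. Define probability measures $Q_N$ on configurations by
\begin{equation}\label{QN}
Q_N[\Phi]=\frac1N\sum_{n<N}\mathbb E\bigl[\Phi(\theta_{Y_n}\omega)\bigr]
=\frac1N\sum_{x\in\Z^d}\bE\bigl[\Phi(\theta_x\omega)\,g_N(0,x)\bigr].
\end{equation}
The configuration space is compact. For each $\eps$ we may therefore fix a subsequential weak limit $Q$ of $Q_N$ as $N\to\infty$. If $\Phi$ depends on finitely many edges, then
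\begin{equation}\label{stat}
\sum_{f\in\nu}p(f)\,Q\bigl[(1-\eta_f)(\Phi\circ\theta_f-\Phi)\bigr]=0 .
\end{equation}
Indeed, with $Q_N$ in place of $Q$ the left side telescopes to $N^{-1}\mathbb E[\Phi(\theta_{Y_N}\omega)-\Phi(\omega)]$, which tends to $0$. The quantities we need are
\[
q_e=Q[\eta_e],\qquad e\in\nu .
\]

\begin{lemma}\label{velocity}
$\displaystyle w-v=\sum_{e\in\nu}p(e)\,q_e\,(e-v)+O(\eps^4)$.
\end{lemma}

\begin{proof}
Let $M_N$ be the number of moves among the first $N$ steps of $Y$. Summing mean increments gives
\[
\mathbb E\Bigl[\frac{Y_N-M_Nv}{N}\Bigr]=\sum_{e\in\nu}p(e)\,Q_N[1-\eta_e]\,(e-v).
\]
The random vector on the left has norm at most $2$. On $\{0\leftrightarrow\infty\}$ it tends to $0$ almost surely by \eqref{lln}, because $Y_N=X_{M_N}$ and $M_N\le N$. Hence $\bigl|\sum_ep(e)(1-q_e)(e-v)\bigr|\le2\bP(0\not\leftrightarrow\infty)$. Now apply (B).
\end{proof}

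\section{Closed edges are rare}\label{s:rare}

We first bound $g(0,0)$ by following a ray and making detours around closed edges. Fix $u\in\nu$ with $\ell\cdot u>0$, and let $\Gamma$ be the set of edges of the ray $0,u,2u,\dots$.

A \emph{chain of length} $k\ge0$ is a sequence $\sigma=(a_0,\dots,a_k)$ of distinct edges such that $a_0\in\Gamma$ and any two consecutive edges lie on a common unit square. For such a chain put
\[
A_\sigma=\{a_0,\dots,a_{k-1}\},\qquad r_\sigma=1/c(a_k).
\]
In particular $|A_\sigma|=k$. An edge shares a square with $6(d-1)$ other edges. Their midpoints are within distance $1$ of its own, so their values of $c$ differ from its own by a factor of at most $\exp(2|\ell|)$. Therefore
\begin{equation}\label{count}
\sum_{\sigma\text{ of length }k}r_\sigma\le K^k\sum_{a\in\Gamma}\frac1{c(a)}\le CK^k .
\end{equation}

The parity argument in the next proof is of the kind used by Babson and Benjamini \cite{BB} and Tim\'ar \cite{T} to show that boundaries are connected.

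\begin{lemma}\label{detour}
In every configuration with $0\leftrightarrow\infty$, we have $g(0,0)\le\sum_\sigma r_\sigma\,\eta_{A_\sigma}$, where the sum is over all chains.
\end{lemma}

\begin{proof}
Let $H$ be the set of last edges of those chains $\sigma$ for which $\eta_{A_\sigma}=1$. Chains of length $0$ show that $\Gamma\subset H$. Moreover, if $a\in H$ is closed, then every unit square containing $a$ lies in $H$. Indeed, take a chain showing that $a\in H$. Each edge of the square either occurs in this chain already or can be appended to it.

Let $W$ be the set of vertices joined to $0$ by open edges of $H$. If $W$ is infinite, then $H$ contains an infinite self-avoiding open path from $0$. In that case (A) gives $g(0,0)\le\sum_{a\in H}1/c(a)$, and the lemma follows.

Suppose that $W$ is finite. Let $F$ be the set of edges of $H$ with exactly one end in $W$. All edges of $F$ are closed. So a unit square containing an edge of $F$ lies in $H$, and its edges in $F$ are exactly those along which it enters or leaves $W$. Thus every unit square has an even number of edges in $F$. By (C), every loop traverses $F$ an even number of times.

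Take a box containing $W$. Follow $\Gamma$ from $0$ until it leaves the box, and also follow an open path from $0$ until it leaves the box. Join the two endpoints outside the box, which is possible since $d\ge2$. The three pieces form a loop. The first piece lies in $H$, starts in $W$ and ends outside $W$, so it traverses $F$ an odd number of times. The other two pieces do not traverse $F$. This is a contradiction.
\end{proof}

\begin{lemma}\label{rare}
For every $N\ge1$ and every set $B$ of at most two edges, $Q_N[\eta_B]\le C\eps^{|B|}$. Hence the same bound holds for $Q$.
\end{lemma}

\begin{proof}
Let $A$ be any finite set of edges, and let $S$ consist of $0$ and the ends of the edges of $A$. We have $T_{S+x}\le T_x$, and by \eqref{local} the random variable $P_0^\omega(T_{S+x}<N)$ is independent of $\eta_{A+x}$. Hence
\begin{equation}\label{hit}
\sum_x\bE\bigl[\eta_{A+x}\,P_0^\omega(T_x<N)\bigr]
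\le\eps^{|A|}\,\mathbb E\Bigl[\sum_x\one{T_{S+x}<N}\Bigr]
\le\eps^{|A|}\,(2|A|+1)\,N .
\end{equation}
The last step holds because each of $Y_0,\dots,Y_{N-1}$ lies in exactly $|S|\le2|A|+1$ translates of $S$.

On $\{0\leftrightarrow\infty\}$, every site $x$ that the walk can reach satisfies $x\leftrightarrow\infty$. On this event the strong Markov property and Lemma \ref{detour}, applied to $\theta_x\omega$, give
\[
g_N(0,x)\le P_0^\omega(T_x<N)\sum_\sigma r_\sigma\,\eta_{A_\sigma+x}.
\]
On the complementary event we use only $\sum_xg_N(0,x)=N$. Insert these into \eqref{QN}, apply \eqref{hit} with $A=A_\sigma\cup B$, and then use \eqref{count}. This gives
\[
Q_N[\eta_B]\le\bP(0\not\leftrightarrow\infty)+C\sum_{k\ge0}K^k\,(2k+5)\,\eps^{\max(k,|B|)} .
\]
Since $\eps\le1/(2K)$, we have $\eps^{\max(k,|B|)}\le\eps^{|B|}(2K)^{2-k}$. So the series is $O(\eps^{|B|})$, and by (B) so is the first term.
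\end{proof}

\section{Edges far ahead are almost independent of the walker}\label{s:fresh}

\begin{lemma}\label{fresh}
Let $b$ be an edge with an end at $y$, and let $B$ be a set of at most one edge, with $b\notin B$. Then
\[
\bigl|Q[(\eta_b-\eps)\,\eta_B]\bigr|\le C\,\eps^{1+|B|}\,h(y).
\]
\end{lemma}

\begin{proof}
For all $x,z\in\Z^d$ and all $n$, reversibility and the strong Markov property give
\[
g_n(x+z,x)=h(z)^2\,g_n(x,x+z)\le h(z)^2\,g_n(x+z,x+z).
\]
Apply this at time $T_{x+z}$, with $n=N-T_{x+z}$. It shows that, under $P_0^\omega$, the expected number of visits to $x$ during $[T_{x+z},N)$ is at most $h(z)^2g_N(0,x+z)$.

Let $g'(x)$ be the expected number of visits to $x$, under $P_0^\omega$, that occur before time $N$ and before the walk hits an end of $b+x$. Summing over the two ends $z$ of $b$, we obtain
\[
0\le g_N(0,x)-g'(x)\le\sum_{z\in b}h(z)^2\,g_N(0,x+z).
\]
By \eqref{local}, the product $\eta_{B+x}\,g'(x)$ is independent of $\eta_{b+x}-\eps$, which has mean zero. So $g'$ contributes nothing to \eqref{QN} when $\Phi=(\eta_b-\eps)\eta_B$. For the remaining part, use $|\eta_b-\eps|\le\eta_b+\eps$, shift the summation variable by $z$, and apply Lemma \ref{rare}:
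\[
\bigl|Q_N[(\eta_b-\eps)\eta_B]\bigr|\le\sum_{z\in b}h(z)^2\,Q_N\bigl[(\eta_{b-z}+\eps)\,\eta_{B-z}\bigr]\le C\eps^{1+|B|}h(y)^2 .
\]
Lemma \ref{rare} also bounds the left side directly by $C\eps^{1+|B|}$. Take the geometric mean of the two bounds and pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection*{The walk on the full lattice}
Let $\Pi\phi(x)=\sum_fp(f)\phi(x+f)$ be its transition operator. Then $\Pi h=\rho h$ with $\rho=2d/Z$, and $\rho<1$ because $Z=2\sum_i\cosh\ell_i>2d$. Consequently
\begin{equation}\label{Gh}
\sum_xG(0,x)h(x)=\frac1{1-\rho}<\infty .
\end{equation}
If $\phi/h$ is bounded, then $\Pi^n\phi(0)\to0$, and telescoping gives
\begin{equation}\label{invert}
\phi(0)=\sum_xG(0,x)\,(\phi-\Pi\phi)(x).
\end{equation}

Since $\Pi h\le h$, the walk started at a site $x$ with $\ell\cdot x>0$ hits $0$ with probability at most $h(x)<1$. As $d\ge2$, such a site can be reached from any $e\in\nu$ while avoiding $0$. Hence $G(e,0)<G(0,0)$. Also $G(0,0)=1+\sum_ep(e)G(e,0)$. Therefore
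\begin{equation}\label{JD}
J_e>0,\qquad\sum_{e\in\nu}p(e)J_e=1,\qquad D_e=\sum_{f\ne\pm e}p(f)J_f>0 .
\end{equation}

\subsection*{Computing $q_e$}
Fix $e\in\nu$. For $x\in\Z^d$ and $f\in\nu$ put
\[
\Phi_x=\eta_{\{x,x+e\}}-\eps,\qquad\phi(x)=Q[\Phi_x],\qquad\psi_f(x)=Q[\Phi_x\,\eta_f].
\]
By Lemma \ref{fresh} with $B=\emptyset$, the ratio $\phi/h$ is bounded. By the same lemma, $\psi_f(x)=O(\eps^2h(x))$ unless the edges $\{x,x+e\}$ and $\{0,f\}$ coincide. They coincide in exactly two cases, and there Lemma \ref{rare} gives
\[
\psi_e(0)=(1-\eps)q_e=q_e+O(\eps^2),\qquad\psi_{-e}(-e)=(1-\eps)q_{-e}=q_{-e}+O(\eps^2).
\]
Put $j=p(e)q_e-p(-e)q_{-e}$. Since $\Phi_x\circ\theta_f=\Phi_{x+f}$, equation \eqref{stat} for $\Phi_x$ reads
\begin{align*}
(\phi-\Pi\phi)(x)&=\sum_{f\in\nu}p(f)\bigl(\psi_f(x)-\psi_f(x+f)\bigr)\\
&=j\,\bigl(\one{x=0}-\one{x=-e}\bigr)+O(\eps^2h(x)).
\end{align*}
Substitute this into \eqref{invert}, and use \eqref{Gh} and $G(0,-e)=G(e,0)$. This gives the first of the equations
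\[
q_e=\eps+jJ_e+O(\eps^2),\qquad q_{-e}=\eps-jJ_{-e}+O(\eps^2).
\]
The second follows on replacing $e$ by $-e$, which changes the sign of $j$. Inserting both into the definition of $j$ gives $D_e\,j=\eps\,(w\cdot e)+O(\eps^2)$. Hence
\begin{equation}\label{qe}
q_e=\eps+\eps\,(w\cdot e)\frac{J_e}{D_e}+O(\eps^2).
\end{equation}

\subsection*{The expansion}
By Lemmas \ref{velocity} and \ref{rare}, $v=w+O(\eps)$. We may therefore replace $v$ by $w$ on the right side of Lemma \ref{velocity}, at a cost of $O(\eps^2)$. Using \eqref{qe} and $\sum_ep(e)(e-w)=0$, we obtain
\[
w-v=\eps\sum_{e\in\nu}(w\cdot e)\frac{p(e)J_e}{D_e}\,(e-w)+O(\eps^2).
\]

\subsection*{The two sums in \eqref{Lambda} agree}
This is a one-edge computation, as in \cite[Section 9]{F}. Let $\widetilde\Pi$ and $\widetilde G$ be the transition operator and the Green function of the lazy walk when only $\{0,e\}$ is closed. By Lemma \ref{detour} and \eqref{count}, $\widetilde G$ is finite. The matrix $\widetilde\Pi-\Pi$ has just four nonzero entries: $p(e)$ at $(0,0)$, $-p(e)$ at $(0,e)$, $p(-e)$ at $(e,e)$ and $-p(-e)$ at $(e,0)$. So the resolvent identity
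\[
\widetilde G=G+G(\widetilde\Pi-\Pi)\widetilde G
\]
holds: write it with a discount factor $\delta<1$ and let $\delta\uparrow1$. With $\Delta=\widetilde G(0,0)-\widetilde G(e,0)$, it says that
\[
\widetilde G(x,0)=G(x,0)+\bigl(p(e)G(x,0)-p(-e)G(x,e)\bigr)\Delta .
\]
Subtract the case $x=e$ from the case $x=0$, noting that $G(e,e)-G(0,e)=J_{-e}$. This gives $\Delta=J_e+(1-D_e)\Delta$, so $\Delta=J_e/D_e$.

Each stay of the lazy walk at $0$ has mean length $1/(1-p(e))$. Hence $G^e(0,0)-G^e(e,0)=(1-p(e))\Delta$. Finally, $w=(1-p(e))d_e+p(e)e$ gives $(1-p(e))(w-d_e)=p(e)(e-w)$. Thus
\[
\bigl(G^e(0,0)-G^e(e,0)\bigr)(w-d_e)=\frac{p(e)J_e}{D_e}\,(e-w),
\]
and Theorem \ref{main} is proved. \qed

\section{Proof of Proposition \ref{slow}}

Let $e_1,\dots,e_d$ be the standard basis, and put
\[
w_i=w\cdot e_i,\qquad G_0=G(0,0),\qquad s_i=p(e_i)J_{e_i}+p(-e_i)J_{-e_i},\qquad t=G_0|w|^2 .
\]
Reversibility and translation invariance give $m(e)G(e,0)=G(0,e)=G(-e,0)$. Since $m(e)=p(e)/p(-e)$, this says that $p(e)G(e,0)=p(-e)G(-e,0)$. It follows that
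\[
p(e_i)J_{e_i}-p(-e_i)J_{-e_i}=G_0w_i .
\]
By \eqref{JD}, we then have $G_0|w_i|<s_i<1$ and $t\le G_0\sum_i|w_i|<\sum_is_i=1$. Pair the terms $\pm e_i$ in the second sum in \eqref{Lambda} to get
\[
w\cdot\Lambda=\sum_iw_i^2\,\frac{s_i-t}{1-s_i}
\ \ge\ \sum_iw_i^2\,\frac{s_i-t}{1-t}
\ >\ \frac{G_0}{1-t}\Bigl(\sum_i|w_i|^3-|w|^4\Bigr).
\]
The first inequality holds because the two fractions differ by $(s_i-t)^2/\bigl((1-s_i)(1-t)\bigr)$. The second uses $s_i>G_0|w_i|$ and $w\ne0$. By Cauchy--Schwarz and $\sum_i|w_i|\le1$,
\[
|w|^4\le\Bigl(\sum_i|w_i|\Bigr)\Bigl(\sum_i|w_i|^3\Bigr)\le\sum_i|w_i|^3 .
\]
Hence $w\cdot\Lambda>0$. By Theorem \ref{main}, $|v|^2=|w|^2-2\eps\,w\cdot\Lambda+O(\eps^2)$, which gives the last assertion. \qed

\end{document}
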